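\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mm}{\mathsf m}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{abstract}
We introduce a growth model with real heights whose transition densities are built from the double sine function. It is a counterpart of the $(q,\mu,\nu)$-TASEP with $q$ on the unit circle. We prove a duality and, for all parameters, a contour integral formula for the Laplace transform of the height and a Fredholm determinant formula for its distribution. Only finitely many $q$-moments exist, so the proof uses Mellin--Barnes eigenfunctions of the transition operator instead. We deduce GUE Tracy--Widom fluctuations, for all parameters, in two cones of directions.
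\end{abstract}

\title[The hyperbolic $q$-Hahn process]{The hyperbolic $q$-Hahn process:\\ an exactly solvable KPZ growth model at $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Povolotsky's $(q,\mu,\nu)$-TASEP \cite{Pov}, now called the $q$-Hahn TASEP, was solved by Corwin \cite{Cor}, who passed from a Markov duality to moment formulas and then to a Fredholm determinant. The model has since been placed in the hierarchy of stochastic higher spin vertex models \cite{CP,CMP,Kor}. Many of the known solvable members of the Kardar--Parisi--Zhang (KPZ) class are specializations or limits of these models. All of them have $q$ real. On the unit circle their transition weights are complex, and to our knowledge no solvable stochastic growth model has been found at this \emph{hyperbolic} level of the theory. The main contribution of this paper is to construct one and to solve it.

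The model has real heights, a modulus $b>0$ with $q=e^{2\pi\ii b^2}$, and two further parameters. It is invariant under $b\mapsto b^{-1}$. The beta, inverse-beta, log-gamma and strict-weak polymers all appear as formal limits when $b\to0$. The route taken in \cite{Cor} is closed here, because all but finitely many $q$-moments are infinite. We work instead with a duality in which the number of dual particles is complex, and expand the Laplace transform of the height in explicit eigenfunctions of the transition operator.

The results are stated in this section, together with the shorter proofs. Section \ref{s.proofs} constructs the eigenfunctions and proves the contour integral formula and the Tracy--Widom limit. Section \ref{s.discuss} describes related work, limits of the model, and what remains open.

\subsection{Notation}
Fix $b>0$ and put $Q=b+b^{-1}$. Unless we say otherwise, complex integrals run upward along vertical lines, so that $dz/\ii$ is Lebesgue measure. For $v\in\C^N$ let
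$$\Sigma v=\sum_j v_j,\qquad \|v\|=\sum_j|\im v_j|,\qquad \Delta(v)=\sum_{i<j}|\im(v_i-v_j)|\le (N-1)\|v\|.$$
A function of one variable applied to a vector means the product over the coordinates. Thus $S(x-v)=\prod_jS(x-v_j)$ for a scalar $x$, and $S(v\pm u)=\prod_{i,j}S(v_j\pm u_i)$ for vectors $u,v$ of any lengths. The letters $c,C$ denote positive constants.

\subsection{Hyperbolic beta integrals}
The double sine function is defined for $0<\re z<Q$ by
$$\log S(z)=\int_0^\infty\Big(\frac{\sinh (Q-2z)t}{2\sinh(bt)\sinh(t/b)}-\frac{Q-2z}{2t}\Big)\frac{dt}{t}.$$
We use the following standard facts \cite{Rui,Rai}. The function $S$ is meromorphic, with poles at $-kb-l/b$ and zeros at $Q+kb+l/b$ for integers $k,l\ge0$. It is positive on $(0,Q)$, and $S(z)\sim 1/(2\pi z)$ at $0$. It satisfies $S(z+b^{\pm1})=2\sin(\pi b^{\pm1}z)S(z)$ and
\begin{equation}\label{e.refl}
S(z)S(Q-z)=1,\qquad \frac1{S(z)S(-z)}=-4\sin(\pi bz)\sin(\pi z/b).
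\end{equation}
As $\im z\to\pm\infty$ in a vertical strip,
\begin{equation}\label{e.asy}
S(z)\sim\exp\Big(\mp\frac{\pi\ii}2\Big[\big(z-\tfrac Q2\big)^2-\tfrac{b^2+b^{-2}}{12}\Big]\Big),
\qquad\text{so}\qquad |S(z)|\asymp e^{\pi(\re z-Q/2)|\im z|}
\end{equation}
away from the zeros and poles.

For $0<\delta<Q$ put $w_\delta(x)=S(\frac\delta2+\ii x)S(\frac\delta2-\ii x)$. This is even and positive on $\R$, and $w_\delta(x)\sim e^{-\pi(Q-\delta)|x|}$ at infinity. It is the Boltzmann weight of the Faddeev--Volkov model, and its Fourier transform is known \cite{BMS}. With $k_\delta(x)=w_\delta(x)e^{\pi(Q-\delta)x}/S(\delta)$,
\begin{equation}\label{e.fourier}
\int_\R k_\delta(x)e^{-2\pi zx}dx=\frac{S(z)}{S(z+\delta)},\qquad 0<\re z<Q-\delta.
\end{equation}

On vectors $v\in\C^N$ whose coordinates lie on one vertical line, define
$$\mm_N(dv)=\frac1{N!}\prod_{i\ne j}\frac1{S(v_i-v_j)}\prod_{j=1}^N\frac{dv_j}{\ii}.$$
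Let $\mm_N^V$ be the same expression on the hyperplane $\Sigma v=V$, with $dv_N/\ii$ omitted. Then $\mm_N=\int\mm_N^V\,dV/\ii$. By \eqref{e.refl} these are positive measures with density at most $e^{\pi Q\Delta(v)}$.

In the four formulas below we assume that each displayed factor $S$ in the integrand has an argument with positive real part. The first is the hyperbolic beta integral of type $A$, proved by Rains \cite[Section 4]{Rai}; see also \cite[(3.2)]{SS}. For $a,a'\in\C^{N+1}$ with $\Sigma a+\Sigma a'=Q$,
\begin{equation}\label{e.rains}
\int\mm_N^V(dv)\,S(v+a)S(a'-v)=S(a+a')\,S(\Sigma a+V-a)\,S(\Sigma a'-V-a').
\end{equation}
(It is usually stated for $V=0$. The general case follows by translating $v$.) We need three of its limits, which are derived in Section \ref{s.limits}.

\begin{lemma}\label{l.three}
{\rm(A)} If $a,a'\in\C^N$ and $\re(\Sigma a+\Sigma a')<Q$, then
$$\int\mm_N^V(dv)\,S(v+a)S(a'-v)=S(a+a')\frac{S(\Sigma a+V)S(\Sigma a'-V)}{S(\Sigma a+\Sigma a')}.$$
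{\rm(B)} If $a\in\C^{N+1}$, $a'\in\C^{N-1}$ and $\re(\Sigma a+\Sigma a')<Q$, then
$$\int\mm_N^V(dv)\,S(v+a)S(a'-v)=S(a+a')\frac{S(\Sigma a+V-a)}{S(\Sigma a+V+a')}.$$
{\rm(C)} If $a,a'\in\C^{N+1}$, $\lambda,\lambda'\in\C$ and $\Sigma a+\Sigma a'+\lambda+\lambda'=Q$, then
\begin{multline*}
\int\mm_N(dv)\,S(v+a)S(a'-v)S(\lambda-\Sigma v)S(\lambda'+\Sigma v)\\
=S(a+a')\,S(\lambda+\lambda')\,S(\Sigma a+\lambda-a)\,S(\Sigma a'+\lambda'-a').
\end{multline*}
\end{lemma}

\subsection{The hyperbolic $q$-Hahn process}
Fix $\alpha,\beta,\gamma>0$ with $\alpha+\beta+\gamma=Q$. For $x,y,y'\in\R$ define
\begin{equation}\label{e.kernel}
p(x\,|\,y,y')=\frac{S(\alpha+\beta)}{S(\alpha)S(\beta)}\,\frac{w_\alpha(x-y)\,w_\beta(x-y')}{w_{\alpha+\beta}(y-y')}\,e^{\pi\beta(x-y)+\pi\alpha(x-y')}.
\end{equation}
For $0<\theta<Q-\delta$, let $\D_\delta(\theta)$ be the probability law with density proportional to $k_\delta(x)e^{-2\pi\theta x}$. By \eqref{e.fourier}, a variable $X$ with this law satisfies
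$$\EE\, e^{-2\pi zX}=\frac{S(\theta+z)S(\theta+\delta)}{S(\theta)S(\theta+\delta+z)}.$$

\begin{lemma}\label{l.kernel}
\begin{enumerate}
\item Let $0<\theta<\gamma$, and let $X\sim\D_\alpha(\theta)$ and $Y\sim\D_\beta(\gamma-\theta)$ be independent. The conditional density of $X$ given $X-Y=d$ is $p(\cdot\,|\,0,d)$. In particular $p(\cdot\,|\,y,y')$ is a probability density.
\item With $M=\max(y,y')$,
$$p(x\,|\,y,y')\le C\exp\big(-2\pi\gamma(x-M)_+-2\pi\min(\alpha,\beta)(M-x)_+\big).$$
\item As $y'\to-\infty$, $p(\cdot\,|\,y,y')$ tends to the density of $y+\D_\alpha(\gamma)$. As $y\to-\infty$, it tends to that of $y'+\D_\beta(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $w_\beta$ is even, $-Y\sim\D_\beta(\theta+\alpha)$. Multiplying Laplace transforms gives $X-Y\sim\D_{\alpha+\beta}(\theta)$. The conditional density is therefore
\begin{equation}\label{e.pk}
k_\alpha(x)\,k_\beta(d-x)\,e^{-2\pi\alpha(d-x)}/k_{\alpha+\beta}(d)=p(x\,|\,0,d).
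\end{equation}
For (2) and (3), replace each $w_\delta(x)$ by $e^{-\pi(Q-\delta)|x|}$. The exponent in \eqref{e.kernel} becomes a concave function of $x$ that vanishes at $M$. Its slope is $-2\pi\gamma$ to the right of $M$ and at least $2\pi\min(\alpha,\beta)$ to the left, which gives (2). Making the replacement only in the two factors whose arguments diverge gives (3).
\end{proof}

The \emph{hyperbolic $q$-Hahn process} is the random function $h:\Z_{>0}^2\to\R$ constructed as follows. Put $h(1,1)=0$, and $h=-\infty$ outside $\Z_{>0}^2$. Every other value is sampled, using independent randomness, according to
$$h(n,m)\sim p\big(\cdot\,\big|\,h(n-1,m),\,h(n,m-1)\big).$$
On the boundary we use the limits in Lemma \ref{l.kernel}(3). In the variables $x_n(t)=h(n,t-n)$, all particles move in parallel and the jump of $x_n$ depends on $x_{n-1}-x_n$. This is the form of the update in the $q$-Hahn TASEP, but here the particles need not stay ordered.

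Lemma \ref{l.kernel}(1) is a Burke property. Independent horizontal increments with law $\D_\alpha(\theta)$ and vertical increments with law $\D_\beta(\gamma-\theta)$ are preserved by the update, so the dynamics has a one-parameter family of product stationary measures. In one case the rule is elementary: if $\alpha=\beta=b<1$, then $p(x\,|\,y,y')$ is proportional in $x$ to
$$e^{2\pi bx}\big/\big(\cosh\tfrac\pi b(x-y)\,\cosh\tfrac\pi b(x-y')\big).$$

\subsection{Duality}
Put $W_\delta(\eta)=S(\eta)S(\delta-\eta)/S(\delta)$. The next identity takes the place of \cite[Proposition 1.2]{Cor}.

\begin{theorem}\label{t.dual}
For $0<\re\xi<\alpha+\beta$ and $y,y'\in\R$,
\begin{equation}\label{e.dual}
\int_\R p(x\,|\,y,y')e^{-2\pi\xi x}dx=\int\frac{d\eta}{\ii}\,\frac{W_\beta(\eta)W_\alpha(\xi-\eta)}{W_{\alpha+\beta}(\xi)}\,e^{-2\pi\eta y-2\pi(\xi-\eta)y'},
\end{equation}
where $0<\re\eta<\beta$ and $0<\re(\xi-\eta)<\alpha$.
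\end{theorem}
\begin{proof}
By translation take $y=0$ and $y'=d$, and write $\eta'=\xi-\eta$. Multiply both sides by $k_{\alpha+\beta}(d)e^{-2\pi zd}$, where $0<\re(z+\eta')<\gamma$, and integrate over $d$. By \eqref{e.pk} and \eqref{e.fourier}, the two sides become
$$\frac{S(z+\xi)}{S(z+\xi+\alpha)}\frac{S(z+\alpha)}{S(z+\alpha+\beta)}\quad\text{and}\quad
\int\frac{d\eta'}{\ii}\frac{W_\beta(\xi-\eta')W_\alpha(\eta')}{W_{\alpha+\beta}(\xi)}S(z+\eta')S(\gamma-z-\eta').$$
These agree by Lemma \ref{l.three}(C) with $N=1$, $a=(0,\beta-\xi)$, $a'=(\alpha,\xi)$, $\lambda=\gamma-z$ and $\lambda'=z$. Fourier inversion completes the proof.
\end{proof}

Taking a product of \eqref{e.dual} over the particles shows that $\prod_ne^{-2\pi\xi_nx_n}$ intertwines the process with a Boson dynamics having complex weights. In it, site $n$ holds a complex amount $\xi_n$ and passes a part $\eta$ of it to site $n-1$.

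\begin{remark}
This remark explains the name and is not used later. Let $b$ be generic and continue \eqref{e.dual} to $\xi=-kb$, where $k$ is a positive integer with $kb<\gamma$. The contour is pinched, and the residues give
$$\int_\R p(x\,|\,y,y')e^{2\pi kbx}dx=\sum_{j=0}^k\varphi_{q,\mu,\nu}(j|k)\,e^{\pi\ii b(\beta(k-j)-\alpha j)}\,e^{2\pi b(jy+(k-j)y')}.$$
Here $\varphi_{q,\mu,\nu}$ is the jump weight of \cite{Pov,Cor}, with $q=e^{2\pi\ii b^2}$, $\mu=e^{2\pi\ii b\alpha}$ and $\nu=e^{2\pi\ii b(\alpha+\beta)}$. For $kb\ge\gamma$ the left side is infinite.
\end{remark}

\subsection{Contour integral formula}
The following is our main result. Transposing the lattice exchanges $(n,\alpha)$ with $(m,\beta)$, so the hypothesis $m\beta\ge n\alpha$ loses no generality.

\begin{theorem}\label{t.main}
Let $n,m\ge1$ with $m\beta\ge n\alpha$, and let $0<\re U<\min(\alpha,\beta)$. Then
\begin{multline}\label{e.main}
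\frac{S(U)S(\gamma+U)}{S(\gamma)}\,\EE\big[e^{-2\pi Uh(n,m)}\big]\\
=\int\mm_n^U(du)\prod_{j=1}^nS(u_j)^n\Big(\frac{S(\gamma+u_j)}{S(\gamma)}\Big)^m\Big(\frac{S(\alpha-u_j)}{S(\alpha)}\Big)^{n+m-2}.
\end{multline}
\end{theorem}

By \eqref{e.asy}, the integrand together with the density of $\mm_n^U$ is at most
\begin{equation}\label{e.rate}
C\exp\big(-\pi\,[\,m\beta-(n-2)\alpha-2\re U/n\,]\,\|u\|\big),
\end{equation}
so the integral converges absolutely. The theorem is proved in Sections \ref{s.eig}--\ref{s.end}.

\subsection{Fredholm determinant formula}
For small $\re U>0$ define
$$\Phi(x)=\int\frac{dU}{\ii}\,\frac{S(U)S(\gamma+U)}{S(\gamma)}\,e^{2\pi Ux}.$$
This function is real and bounded. It decays exponentially at $-\infty$, and moving the contour across $U=0$ shows that $\Phi-1$ decays exponentially at $+\infty$. Its transform has no zeros on the contour, so the function $s\mapsto\EE\,\Phi(s-h)$ determines the law of $h$.

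\begin{theorem}\label{t.fred}
Let $m\beta\ge n\alpha$, $s\in\R$ and $0<\delta<\frac12\min(\alpha,\gamma,b,b^{-1})$. Let $\mathcal C$ be a positively oriented circle about $0$ of radius less than $\delta$. Then
$$\EE\big[\Phi(s-h(n,m))\big]=\det(I-K_s):=\sum_{k\ge0}\frac{(-1)^k}{k!}\oint_{\mathcal C^k}\det[K_s(w_i,w_j)]_{i,j=1}^k\prod_{i=1}^k\frac{dw_i}{2\pi\ii},$$
where
$$K_s(w,w')=\int_{\re z=\delta}\frac{dz}{2\pi\ii}\,\frac{\pi b}{\sin\pi b(z-w)}\,\frac{\pi b^{-1}}{\sin\pi b^{-1}(z-w')}\,\frac{g(z)}{g(w)}$$
and
$$g(z)=e^{-2\pi sz}\,\frac{S(\gamma-z)^m\,S(\alpha+z)^{n+m-2}}{S(z)^n}.$$
\end{theorem}
\begin{proof}
We adapt the determinant manipulation of \cite{BCR}. Multiply \eqref{e.main} by $e^{2\pi sU}$ and integrate over $\re U=n\e$, with $\e>0$ small. Put $z=-u$ and $G(z)=g(z)S(z)^n$. We obtain $\EE\,\Phi(s-h(n,m))=I(0)$, where for $t\in\C^n$ near $0$
$$I(t)=\frac1{G(t)}\int_{\re z_j=-\e}\mm_n(dz)\,G(z)\,S(t-z).$$
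Take the $t_i$ distinct and let $g_t(z)=G(z)/\prod_iS(z-t_i)$. By \eqref{e.refl} and two applications of the Cauchy determinant,
$$\frac{S(t-z)S(z-t)}{\prod_{i\ne j}S(z_i-z_j)}=(-1)^n\prod_{i\ne j}S(t_i-t_j)\,\det\Big[\frac1{2\sin\pi b(z_j-t_i)}\Big]\det\Big[\frac1{2\sin\pi b^{-1}(z_j-t_i)}\Big].$$
Since $g_t'(t_i)=2\pi G(t_i)/\prod_{j\ne i}S(t_i-t_j)$, Andr\'eief's identity gives
$$I(t)=\det\Big[-\frac1{g_t'(t_i)}\int_{\re z=-\e}\frac{dz}{2\pi\ii}\,\frac{\pi b}{\sin\pi b(z-t_i)}\,\frac{\pi b^{-1}}{\sin\pi b^{-1}(z-t_j)}\,g_t(z)\Big]_{i,j=1}^n.$$
The integrand decays at the exponential rate $\pi(m\beta-(n-2)\alpha+2\re z)>0$, so we may move the contour to $\re z=\delta$. Because $g_t$ vanishes at every $t_i$, no pole is crossed when $i\ne j$. When $i=j$ there is a simple pole with residue $g_t'(t_i)$. Hence $I(t)=\det(I-M)$, where $M_{ij}$ is $1/g_t'(t_i)$ times the same integral over $\re z=\delta$.

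The expansion of $\det(I-M)$ in principal minors is the Fredholm series of the theorem, with $g_t$ in place of $g$, evaluated by residues at the $t_i$. Both sides are continuous in $t$, and we let $t\to0$.
\end{proof}

\subsection{Tracy--Widom fluctuations}
Let $\phi_\delta(z)=\log\big(S(z)/S(z+\delta)\big)$. Then $\phi_\delta''(\theta)$ is $4\pi^2$ times the variance of $\D_\delta(\theta)$, so it is positive. For $0<\theta<\gamma$ put
$$\kappa=\frac{\phi_\alpha''(\theta)}{\phi_\beta''(\gamma-\theta)},\qquad \chi=-\phi_\alpha'(\theta)-\kappa\phi_\beta'(\gamma-\theta),\qquad \sigma^3=-\tfrac12\big(\phi_\alpha'''(\theta)+\kappa\phi_\beta'''(\gamma-\theta)\big).$$
The slope $\kappa$ tends to $\infty$ as $\theta\to0$, and to $0$ as $\theta\to\gamma$.

\begin{theorem}\label{t.tw}
For every $b,\alpha,\beta,\gamma$ there is $\theta_0>0$ with the following property. If $\theta\in(0,\theta_0)\cup(\gamma-\theta_0,\gamma)$, then $\sigma>0$, and as $n,m\to\infty$ with $m-\kappa n$ bounded,
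$$\PP\Big(\frac{2\pi h(n,m)-\chi n}{\sigma n^{1/3}}\le x\Big)\longrightarrow F_{\rm GUE}(x)\qquad\text{for all }x\in\R.$$
\end{theorem}

The proof is in Section \ref{s.tw}. We expect the same conclusion for all $\theta\in(0,\gamma)$, but do not prove it.

\section{Eigenfunctions and asymptotics}\label{s.proofs}

\subsection{Proof of Lemma \ref{l.three}}\label{s.limits}
By translating $v$ we may assume $\re v_j=0$. Write $\varsigma=\Sigma a+\Sigma a'$, so that $0<\re\varsigma<Q$. In each case the integrand together with the density is $O(e^{-\pi(Q-\re\varsigma)\|v\|})$. We apply \eqref{e.rains} with the following choices and let $T\to+\infty$.
\begin{itemize}
\item[(A)] Append $\frac{Q-\varsigma}2+\ii T$ to $a$ and $\frac{Q-\varsigma}2-\ii T$ to $a'$.
\item[(B)] Append both of these numbers to $a'$.
\item[(C)] Use $N+1$ variables with sum $\ii T$. Append $\lambda-\ii T$ to $a$ and $\lambda'+\ii T$ to $a'$. By symmetry, restrict to the region where $\im v_{N+1}$ is largest and multiply by $N+1$. Then substitute $v_{N+1}=\ii T-v_1-\dots-v_N$.
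\end{itemize}
After \eqref{e.refl} is used, the factors that do not depend on $T$ are the two sides of the claimed identity. Insert \eqref{e.asy} into the remaining factors. On both sides, and for every fixed $v$, their product is asymptotic to $e^{-\pi\ii E/2}$, where respectively
\begin{align*}
E&=-2\varsigma(\ii NT+V),\\
E&=-2\ii T(N\varsigma+2V),\\
E&=\textstyle\sum_r(a_r^2-a_r'^2)+Q(\Sigma a'-\Sigma a)+2\ii T(\varsigma-Q)-N\varsigma(\lambda'-\lambda+2\ii T).
\end{align*}
It remains to dominate the integrand. Its $T$-dependent factors, taken in pairs in cases (A) and (C), have modulus $\asymp e^{-c|\tau|}$, where $\tau$ is a linear function of $T$ and $\im v$ that tends to $+\infty$ with $T$. In case (C) the measure also contributes factors bounded by $e^{\pi Q\tau}$, with $\tau=\im(v_{N+1}-v_j)\ge0$. Replacing each $|\tau|$ by $\tau$ bounds the whole product by $C|e^{-\pi\ii E/2}|$, uniformly in $v$. Dominated convergence proves the lemma. \qed

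\subsection{Mellin--Barnes eigenfunctions}\label{s.eig}
We first prove Theorem \ref{t.main} for $\gamma\in(Q/8,Q/4)$ and for $\alpha$ sufficiently small in terms of $n$ and $b$. This restriction is removed at the end of Section \ref{s.end}. All vectors have length at most $n$. Constants written $C_n$ depend only on $n$, while the others may also depend on the parameters and contours. Put
$$A(z)=\frac{S(\alpha-z)}{S(\alpha)},\qquad \Lambda(z)=A(z)\frac{S(\gamma+z)}{S(\gamma)}.$$
Thus $\Lambda(z)=\EE\, e^{-2\pi zX}$ for $X\sim\D_\beta(\gamma)$, and $|\Lambda(z)|\asymp e^{-\pi\beta|\im z|}$.

Call $u\in\C^k$ \emph{admissible} if its coordinates have a common real part $\e_u$ and $0<k\e_u<\alpha$. For such $u$ and $x\in\R^k$, define $\Psi_\emptyset=1$ and
\begin{gather}
\Psi_u(x)=\int\mm_{k-1}(dv)\,\K(u,v)\,e^{-2\pi(\Sigma u-\Sigma v)x_k}\,\Psi_v(x_1,\dots,x_{k-1}),\label{e.psi}\\
\K(u,v)=\frac{S(v-u)\,A(v)\,S(\Sigma u-\Sigma v)}{S(u)}.\notag
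\end{gather}
The contour satisfies $\e_u<\e_v$ and $(k-1)\e_v<k\e_u$, so $v$ is admissible. For $k=1$ we get $\Psi_u(x)=e^{-2\pi ux_1}$.

Unfolding \eqref{e.psi} writes $\Psi_u$ as an integral over a triangular array. Let $\bar\Psi_u$ be the integral of the modulus of its integrand at $x=0$. For other $x$ the modulus is multiplied by $e^{-2\pi\sum_j\xi_jx_j}$, with constants $\xi_j\in(0,\alpha)$.

\begin{lemma}\label{l.bound}
$\bar\Psi_u\le C\exp\pi\big(\frac Q2\|u\|-\frac Q2\Delta(u)+C_n\alpha\|u\|\big)$.
\end{lemma}
\begin{proof}
For $u\in\C^k$ and $v\in\C^{k-1}$, let $D(t)=\#\{i:\im u_i\le t\}-\#\{j:\im v_j\le t\}$. Counting the pairs separated by $t$ gives
\begin{equation}\label{e.theta}
\Theta(u,v):=\sum_{i,j}|\im(u_i-v_j)|-\Delta(u)-\Delta(v)=\int_\R D(t)(D(t)-1)\,dt\ge0.
\end{equation}
The integrand is at least $2$ between any $\im v_j$ and the convex hull of the $\im u_i$. Hence $\|v\|\le k(\|u\|+\Theta)$.

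Now use induction on $k$. The factor $S(\Sigma u-\Sigma v)$ is bounded. By \eqref{e.asy} and the inductive hypothesis,
$$\bar\Psi_u\le Ce^{\frac{\pi Q}2(\|u\|-\Delta(u))}\int\exp\pi\big(-\tfrac Q2\Theta(u,v)+C_n\alpha(\|u\|+\|v\|)\big)\prod_j\frac{dv_j}{\ii}.$$
For small $\alpha$ the last exponent is at most $\pi(C_n'\alpha\|u\|-\alpha\|v\|)$, and the claim follows.
\end{proof}

By Cauchy's theorem, $\Psi_u$ does not depend on the choice of contours. The proof of the lemma applies unchanged if, at some levels, $\mm_j$ is replaced by $\mm_j^V$ and $S(\Sigma u-\Sigma v)$ by any bounded factor.

Let $T_k$ be the Markov operator that takes one row $x\in\R^k$ of heights to the next row $x'$:
$$x_1'\sim p(\cdot\,|\,{-\infty},x_1),\qquad x_j'\sim p(\cdot\,|\,x_{j-1}',x_j)\quad(2\le j\le k).$$
Lemma \ref{l.kernel}(2) gives $T_ke^{-2\pi\sum\xi_jx_j}\le Ce^{-2\pi\sum\xi_jx_j}$ for $\xi_j\in[0,\alpha)$. Together with Lemma \ref{l.bound}, this lets us move $T_k$ inside the absolutely convergent integrals below.

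\begin{proposition}\label{p.eig}
For admissible $u\in\C^k$ we have $T_k\Psi_u=\Lambda(u)\Psi_u$.
\end{proposition}
\begin{proof}
For $k=1$ this is the Laplace transform of $\D_\beta(\gamma)$. Let $N=k-1\ge1$. Unfold \eqref{e.psi} twice, with variables $v\in\C^N$ and $w\in\C^{N-1}$. Integrate out $x_k'$ by Theorem \ref{t.dual}, with $\xi=\Sigma u-\Sigma v$ and $\eta=V-\Sigma v$. We take $\re V=N\e'$, where $\e'$ is slightly larger than $\e_v$. The kernel in \eqref{e.dual} is $O(e^{-\pi\alpha|\im\eta|})$ uniformly in $\im\xi$, so we may reorder the integrals to get
\begin{multline}\label{e.step}
\int p(x_k'\,|\,x_N',x_k)\Psi_u(x')\,dx_k'\\
=\int\frac{dV}{\ii}\int\mm_{N-1}(dw)\,J\,e^{-2\pi(\Sigma u-V)x_k-2\pi(V-\Sigma w)x_N'}\,\Psi_w(x_1',\dots,x_{N-1}'),
\end{multline}
where
$$J=\int\mm_N(dv)\,\K(u,v)\,\frac{W_\beta(V-\Sigma v)W_\alpha(\Sigma u-V)}{W_{\alpha+\beta}(\Sigma u-\Sigma v)}\,\K(v,w).$$
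We claim that
\begin{equation}\label{e.local}
J=\Lambda(u)\int\mm_N^V(dv')\,\frac{\K(u,v')}{\Lambda(v')}\,\K(v',w).
\end{equation}

Lemma \ref{l.three}(A) with $a=-v$ and $a'=(w,Q)$, combined with $S(Q-z)=1/S(z)$, gives
$$S(V-\Sigma v)\,\K(v,w)=\int\mm_N^V(dv')\,S(v'-v)\,\K(v',w).$$
Insert this in $J$, and use $1/W_{\alpha+\beta}(\xi)=S(\gamma+\xi)/(S(\gamma)S(\xi))$. Then
\begin{gather*}
J=\frac{W_\alpha(\Sigma u-V)}{S(u)S(\alpha)^NS(\beta)S(\gamma)}\int\mm_N^V(dv')\,\K(v',w)\,J',\\
J'=\int\mm_N(dv)\,S(v-u)S(v'-v)S(\alpha-v)\,S(\gamma+\Sigma u-\Sigma v)\,S(\beta-V+\Sigma v).
\end{gather*}

To justify this change of order, fix $u$, $w$ and $V$. The last two factors in $J'$ have bounded product. The factor $S(v'-v)$ has modulus
$$\asymp\exp\Big(-\pi\big(\tfrac Q2-\e'+\e_v\big)\sum_{i,j}|\im(v_j'-v_i)|\Big).$$
Estimate the part with coefficient $Q/2$ using $\Theta((v',0),v)\ge0$, and the rest using the triangle inequality. Apply \eqref{e.asy} to the other factors. The integrand in $(v,v')$, including both densities, is then at most
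$$C\exp\big(-\pi(Q-C_n\alpha)\|v\|-\pi\re(\Sigma v-\Sigma w)\,\|v'\|\big),$$
which is integrable.

Now apply Lemma \ref{l.three}(C) with $a=-u$, $a'=(v',\alpha)$, $\lambda=\gamma+\Sigma u$ and $\lambda'=\beta-V$. The balancing condition is exactly $\alpha+\beta+\gamma=Q$, and we get
$$J'=S(v'-u)\,S(\alpha-u)\,S(\beta+\gamma+\Sigma u-V)\,S(\gamma+u)\,S(\alpha+\beta-v')\,S(\beta).$$
By \eqref{e.refl} we have $W_\alpha(z)S(\beta+\gamma+z)=S(z)/S(\alpha)$ and $S(\alpha+\beta-v')=1/S(\gamma+v')$. This proves \eqref{e.local}.

With \eqref{e.local}, the right side of \eqref{e.step} becomes
$$\Lambda(u)\int\mm_N(dv')\,\frac{\K(u,v')}{\Lambda(v')}\,e^{-2\pi(\Sigma u-\Sigma v')x_k}\,\Psi_{v'}(x_1',\dots,x_N').$$
This converges absolutely: by Lemma \ref{l.bound}, the integrand with $\bar\Psi_{v'}$ in place of $\Psi_{v'}$ is $O(e^{-\pi(\gamma-C_n\alpha)\|v'\|})$. Finally apply $T_N$ in the variables $x_1',\dots,x_N'$. By induction this cancels the factor $1/\Lambda(v')$, leaving $\Lambda(u)\Psi_u(x)$.
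\end{proof}

\subsection{Expanding the Laplace transform}
We expand $e^{-2\pi Ux_k}$ in eigenfunctions after one step of the dynamics.

\begin{proposition}\label{p.start}
For $0<\re U<\alpha$,
\begin{equation}\label{e.start}
S(U)\,T_k\,e^{-2\pi Ux_k}=\int\mm_k^U(du)\,S(u)^k\Lambda(u)\,\Psi_u(x).
\end{equation}
\end{proposition}
\begin{proof}
Call the right side $G_k(U)$. By Lemma \ref{l.bound}, its integrand with $\bar\Psi_u$ in place of $\Psi_u$ is $O(e^{-\pi(\beta-C_n\alpha)\|u\|})$. The case $k=1$ is clear.

For $k\ge2$, insert \eqref{e.psi} and integrate over $u$ first. Write $V=\Sigma v$. Lemma \ref{l.three}(A) with $a=(0,\dots,0,\gamma)$ and $a'=(v,\alpha)$ gives
$$\int\mm_k^U(du)\,S(u)^{k}\Lambda(u)\K(u,v)=S(v)^{k-1}\Lambda(v)\,\frac{S(\gamma+U)}{S(\gamma)}\,W_\alpha(U-V)\,\frac{S(\beta-V)}{S(\beta)}.$$
Therefore
$$\frac{G_k(U)}{S(U)}=\int\frac{dV}{\ii}\,\frac{W_\beta(V)W_\alpha(U-V)}{W_{\alpha+\beta}(U)}\,e^{-2\pi(U-V)x_k}\,\frac{G_{k-1}(V)}{S(V)}.$$
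By Theorem \ref{t.dual}, the functions $T_ke^{-2\pi Ux_k}$ satisfy the same recursion.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{s.end}
Apply $T_n^{m-1}$ to \eqref{e.start} with $k=n$. By Proposition \ref{p.eig},
\begin{equation}\label{e.gen}
S(U)\,T_n^m\,e^{-2\pi Ux_n}=\int\mm_n^U(du)\,S(u)^n\Lambda(u)^m\,\Psi_u(x)
\end{equation}
for every initial row $x\in\R^n$. Put $x_1=0$ and send $x_n,x_{n-1},\dots,x_2$ to $-\infty$, in this order.

On the left side the transition densities converge, by Lemma \ref{l.kernel}(3). Apply Lemma \ref{l.kernel}(2) along the path that runs left from $(n,m)$ and then down the first column. It shows that $e^{-2\pi Uh(n,m)}$ is bounded in $L^r$ for some $r>1$. The limiting process is the hyperbolic $q$-Hahn process shifted by an independent $\D_\beta(\gamma)$ variable, namely the height at $(1,1)$. So the left side tends to $S(U)\Lambda(U)\,\EE\, e^{-2\pi Uh(n,m)}$.

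On the right side, consider the limit $x_k\to-\infty$ in \eqref{e.psi} when $\Sigma u=U$. Move the contour of $\Sigma v$ slightly to the right of the pole of $S(U-\Sigma v)$ at $\Sigma v=U$. The shifted integral tends to $0$, since it contains $e^{-2\pi(U-\Sigma v)x_k}$ with $\re(U-\Sigma v)<0$. The residue is
$$\int\mm_{k-1}^U(dv)\,\frac{S(v-u)A(v)}{S(u)}\,\Psi_v(x_1,\dots,x_{k-1}).$$
Both terms obey the bound of Lemma \ref{l.bound}, so each limit may be taken under the outer integrals. In the end $\Psi_u(x)$ is replaced by $e_n(u)$, where $e_1=1$ and
$$e_k(u)=\int\mm_{k-1}^U(dv)\,\frac{S(v-u)A(v)}{S(u)}\,e_{k-1}(v).$$
We claim that $e_k(u)=A(U)A(u)^{k-2}$. This holds for $k=1$. The inductive step is Lemma \ref{l.three}(B) with $N=k-1$, $a=-u$ and $a'=(\alpha,\dots,\alpha)$, which gives
$$\int\mm_{k-1}^U(dv)\,S(v-u)A(v)^{k-2}=S(u)A(u)^{k-2}.$$
Dividing the limit of \eqref{e.gen} by $A(U)$ yields \eqref{e.main} under our restriction on $\alpha$ and $\gamma$.

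To remove the restriction, put $\beta=Q-\alpha-\gamma$ and consider the open convex set of triples $(\alpha,\gamma,\re U)$ satisfying
$$\gamma>0,\qquad 0<\re U<\min(\alpha,\beta),\qquad m\beta>(n-2)\alpha+2\re U/n.$$
It contains all triples allowed in the theorem, and we have proved \eqref{e.main} on an open subset of it. The right side of \eqref{e.main} is analytic on this set, because \eqref{e.rate} holds locally uniformly for complex parameters. The expectation on the left is an integral of a product of the densities \eqref{e.kernel}. The bound in Lemma \ref{l.kernel}(2) holds locally uniformly for complex parameters, with real parts in the exponent, so the left side is analytic too. The identity therefore holds on the whole set. \qed

\subsection{Proof of Theorem \ref{t.tw}}\label{s.tw}
Transposition exchanges $\theta$ with $\gamma-\theta$, so it suffices to treat small $\theta$. Then $\kappa\asymp\theta^{-2}$, and $m\beta\ge n\alpha$ for large $n$. Apply Theorem \ref{t.fred} with $2\pi s=\chi n+\sigma n^{1/3}x$. We have
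$$g(z)=e^{nf(z)-\sigma n^{1/3}xz}\,r_n(z),\qquad f(z)=-\phi_\alpha(z)+\kappa\phi_\beta(\gamma-z)-\chi z,$$
where $r_n(z)=S(\alpha+z)^{-2}e^{(m-\kappa n)\phi_\beta(\gamma-z)}$. For $|\re z|\le2\theta$ the function $r_n$ is analytic, and $|\log r_n(z)|\le C(1+|\im z|)$ uniformly in $n$. By definition $f'(\theta)=f''(\theta)=0$ and $f'''(\theta)=2\sigma^3$.

In a fixed disc about $0$, the function $f(z)-\log z$ is analytic and its third derivative is $O(\theta^{-2})$. Write $z=\theta(1+\zeta)$. In that disc Taylor's formula gives
\begin{equation}\label{e.taylor}
f(z)-f(\theta)=\ell(\zeta)+O(\theta|\zeta|^3),\qquad \ell(\zeta)=\log(1+\zeta)-\zeta+\tfrac12\zeta^2.
\end{equation}
In particular $\theta^3\sigma^3=1+O(\theta)$, so $\sigma>0$. Note that $\ell'(\zeta)=\zeta^2/(1+\zeta)$.

\emph{The $w$-contour.} Let $\mathcal W$ consist of the segments $\zeta=\rho e^{\pm2\pi\ii/3}$, $0\le\rho\le1$, and the arc $1+\zeta=e^{\ii\vartheta}$, $\pi/3\le\vartheta\le5\pi/3$. On the segments,
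$$\frac{d}{d\rho}\re\ell=\frac{\rho^2(1-\rho/2)}{1-\rho+\rho^2}\ge\frac{\rho^2}2.$$
On the arc, $\re\ell=(1-\cos\vartheta)^2\ge\frac14$. Hence $\re\ell\ge|\zeta|^3/32$ on $\mathcal W$. By \eqref{e.taylor}, for small $\theta$,
\begin{equation}\label{e.wb}
\re f(w)-f(\theta)\ge c|w-\theta|^3\qquad(w\in\mathcal W).
\end{equation}

\emph{The $z$-contour.} Let $\mathcal Z$ consist of the segments $\zeta=\rho e^{\pm\pi\ii/3}$, $0\le\rho\le1$, continued by the vertical half-lines $\zeta=\frac12+\ii\tau$, $\tau^2\ge\frac34$. On the segments,
$$\frac{d}{d\rho}\re\ell=-\frac{\rho^2(1+\rho/2)}{1+\rho+\rho^2}\le-\frac{\rho^2}2.$$
On the half-lines, $\re\ell=\frac12\log(\frac94+\tau^2)-\frac38-\frac12\tau^2\le-|\zeta|^2/6$. By \eqref{e.taylor} there is $\rho_0>0$, independent of $\theta$, such that for small $\theta$
$$\re f(z)-f(\theta)\le-\tfrac1{12}\min(|\zeta|^3,|\zeta|^2)\qquad(z\in\mathcal Z,\ |z-\theta|\le\rho_0).$$
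On the rest of $\mathcal Z$ we have $z=z_0+\ii t$ with $z_0=3\theta/2$ and $|t|\ge\rho_0/2$. The function $e^{\phi_\beta(\gamma-z)-\phi_\beta(\gamma-z_0)}$ is the characteristic function of $\D_\beta(\gamma-z_0)$ at $2\pi t$, so its modulus is less than $1$. By continuity and \eqref{e.asy}, it is at most $e^{-c|t|}$, uniformly for small $\theta$. Also $f(z_0)-f(\theta)=O(1)$ by \eqref{e.taylor}. It follows that
$$\re f(z)-f(\theta)\le-c\kappa|t|+C|t|+C\log(1/\theta),$$
with $c$ and $C$ independent of $\theta$. Since $\kappa\asymp\theta^{-2}$, for each fixed small $\theta$ we conclude that
\begin{equation}\label{e.zb}
\re f(z)-f(\theta)\le-c\min(|z-\theta|^3,|z-\theta|)\qquad(z\in\mathcal Z).
\end{equation}

\emph{The limit.} Replace the part of $\mathcal Z$ within distance $n^{-1/3}$ of $\theta$ by a vertical chord. For small $\theta$, the contours of Theorem \ref{t.fred} can be deformed to $\mathcal W$ and $\mathcal Z$ without crossing a pole, since $0<\re(z-w)\le5\theta/2$ on them. Substitute $z=\theta+\tilde z/(\sigma n^{1/3})$, and likewise for $w$ and $w'$. By \eqref{e.wb} and \eqref{e.zb}, the rescaled kernel is bounded by $Ce^{-c|\tilde w|^3}$ and converges pointwise to
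$$\int\frac{d\tilde z}{2\pi\ii}\,\frac{e^{\tilde z^3/3-x\tilde z-\tilde w^3/3+x\tilde w}}{(\tilde z-\tilde w)(\tilde z-\tilde w')}.$$
By Hadamard's inequality the Fredholm series converges as well. Write $(\tilde z-\tilde w)^{-1}=\int_0^\infty e^{-t(\tilde z-\tilde w)}dt$ and permute the factors cyclically. This turns the limit into the determinant of the Airy kernel on $(x,\infty)$, which is $F_{\rm GUE}(x)$.

Finally, let $X_n=(2\pi h(n,m)-\chi n)/(\sigma n^{1/3})$ and $F_n(x)=\EE\,\Phi\big(\frac{\sigma n^{1/3}}{2\pi}(x-X_n)\big)$. The functions $F_n$ are uniformly bounded, and we have shown that they converge pointwise to $F_{\rm GUE}$. Since $\Phi-\mathbf 1_{[0,\infty)}$ is integrable,
$$\int_\R|F_n(x)-\PP(X_n\le x)|\,dx=O(n^{-1/3}).$$
Thus the distribution functions of $X_n$ converge to $F_{\rm GUE}$ locally in $L^1$. They are monotone and the limit is continuous, so they converge pointwise. \qed

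\section{Discussion, related work and open problems}\label{s.discuss}

\subsection{The $q$-Hahn TASEP}
The kernel in Theorem \ref{t.fred} has the shape of the Mellin--Barnes kernel in \cite{Cor}. The $q$-Pochhammer symbols are replaced by double sine functions, and the factor $\frac{\pi}{\sin(-\pi s)}\frac1{q^sw-w'}$ by two sines that are exchanged under $b\mapsto b^{-1}$. For the $q$-Hahn TASEP, Tracy--Widom asymptotics were obtained by Vet\H o \cite{Vet}, under restrictions on the parameters and the direction. The counterparts of the functions $\Psi_u$ for real $q$ and for $q\to1$ should be the spin $q$-Whittaker polynomials and spin Whittaker functions of \cite{MP}.

\subsection{Polymer limits}
As $b\to0$ we have $S(bz)\sim(2\pi b^2)^{z-1/2}\Gamma(z)/\sqrt{2\pi}$. Put $Z=e^{2\pi bh}$, after a deterministic linear shift of the heights. In the following regimes \eqref{e.dual} formally becomes the Mellin transform of a linear recursion for $Z$:
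\begin{itemize}
\item $\alpha$ and $\beta$ of order $b$ gives the beta polymer \cite{BC};
\item $\alpha$ and $\gamma$ of order $b$ gives the inverse-beta polymer \cite{TL};
\item $\gamma$ of order $b$ with $\alpha=\beta$ gives the log-gamma polymer \cite{Sep};
\item $\alpha$ of order $b$ with $\beta=\gamma$ gives the strict-weak polymer \cite{CSS}.
\end{itemize}
So these four models lie at the corners and on the edges of the triangle $\alpha+\beta+\gamma=Q$. In the log-gamma regime, \eqref{e.main} corresponds to the integral formula of \cite{COSZ}, and Theorem \ref{t.fred} to that of \cite{BCR}. We have not carried out these limits rigorously.

\subsection{The Faddeev--Volkov model and separation of variables}
The positivity of $w_\delta$ and its star--triangle relation are known from the Faddeev--Volkov model \cite{BMS}. The normalization of \eqref{e.kernel} is that relation with one spin sent to $+\infty$. A general procedure for turning solutions of the Yang--Baxter equation into Markov kernels is given in \cite{ABB}.

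The form of \eqref{e.psi} is modelled on the Mellin--Barnes representations used in separation of variables, in particular for the modular XXZ magnet \cite{DKM}. The link between such representations and Gustafson-type integrals is due to Derkachov and Manashov \cite{DM}. Our proof needs no orthogonality or completeness theorem. Identities between planar networks of one-dimensional integrals and $SU(n)$ integrals, of the same general type as \eqref{e.main}, have been proposed in physics as mirror dualities of three-dimensional gauge theories \cite{Ben}.

\subsection{Open problems}
Theorems \ref{t.main} and \ref{t.fred} hold in every direction, but Theorem \ref{t.tw} covers only two cones. For larger $\theta$ one needs global descent contours, and must control the poles of both sine factors that are crossed in reaching them. It would also be natural to introduce row, column and diagonal inhomogeneities as in \cite{Kor}, and to study the regime $|b|=1$, in which the weights $w_\delta$ remain positive \cite{BMS}.

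\end{document}
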